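\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,citecolor=red,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Rd}{{\mathbb{R}^d}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Sharp perimeter bounds for Laplace-like operators]{Exponential coordinates and sharp perimeter bounds for Laplace-like operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the lowest eigenvalue of a convex domain with volume $V$ and surface area $P$ is smaller than that of the slab of half-width $V/P$. This holds in every dimension for the fractional Laplacians of order $1\le\alpha\le2$, for the Klein--Gordon operator, and for all complete Bernstein functions $\Psi(-\Delta)$ with $\Psi(t)/\sqrt t$ nondecreasing. It also holds for clamped plates under tension. The bounds are sharp, and they yield sharp reverse Cheeger inequalities.

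For the fractional Laplacian the extremal shape depends on the order. The slab remains optimal slightly below $\alpha=1$, but for small $\alpha$ the disk beats the strip, and the planar problem has a bounded maximizer. This answers a question of Siudeja about the first eigenvalue for $\alpha$ near $1$, and shows that the answer changes within the range he considered.

The main tool is a measure preserving contraction from the whole space onto a half-line with exponential weight.
\end{abstract}

\maketitle

\section{Introduction}

P\'olya \cite{Po60} proved that the lowest Dirichlet eigenvalue of a convex membrane satisfies
\begin{equation}\label{polya}
  \lambda_1<\frac{\pi^2}{4}\Big(\frac PV\Big)^2 ,
\end{equation}
where $V$ is the area and $P$ the perimeter. The right side is the eigenvalue of the interval of half-length $V/P$, and long rectangles show that it cannot be lowered. The inequality has been extended to higher dimensions and to the $p$-Laplacian \cite{JS82,Br20}. It is also the source of the sharp reverse Cheeger inequality \cite{Pa17,Br20}. See \cite{CLS26,DP26} for recent developments. All these results concern local operators of second order.

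Siudeja \cite{Si14} studied the same normalization for $(-\Delta)^{\alpha/2}$. Using a tight frame identity, he showed that for $\alpha\le1$ the disk maximizes $(\lambda_1+\dots+\lambda_n)(V/P)^\alpha$ among ellipses. He noted the contrast with \eqref{polya}, and asked which domain is extremal among all convex domains, already for $n=1$.

We extend \eqref{polya}, with the sharp constant, to a large class of nonlocal operators and to plates. For $\sqrt{-\Delta}$ the extremal shape turns out to be the strip, although the disk wins among ellipses. For small $\alpha$ the strip is no longer extremal.

P\'olya's trial functions depend only on the distance to the boundary. His proof works because inner parallel surfaces have less area than the boundary. A nonlocal operator also sees the outer parallel surfaces, which have more area. The resulting loss is of the same order as the gain inside, and our counterexample shows that it cannot always be absorbed. We balance the two effects by comparing the whole space with a one-dimensional model that can be diagonalized.

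\subsection{Main results}
Throughout, $d\ge2$, and $V$ and $P$ denote the volume and the surface area of a bounded domain $\Omega\subset\Rd$. We call $\Omega$ \emph{admissible} if it is convex, or if it is a smooth simply connected planar domain. As in \cite{Si14}, the notation $\cdot|_{\Psi,\Omega}$ records the operator and the domain.

\subsection{Bochner subordinators}
Let $\Psi\not\equiv0$ be a complete Bernstein function with $\Psi(0)=0$. That is (see \cite{SSV12}),
\begin{equation}\label{cbf}
  \Psi(t)=at+\int_{(0,\infty)}\frac{t}{t+m^2}\,d\mu(m),\qquad a\ge0,\quad\mu\ge0,\quad \int\frac{d\mu(m)}{1+m^2}<\infty .
\end{equation}
With the unitary Fourier transform, put
\[
  Q_\Psi(u)=\int_\Rd\Psi(|\xi|^2)|\widehat u|^2\,d\xi,\qquad
  \lambda_1\Big|_{\Psi,\Omega}=\inf\Big\{\frac{Q_\Psi(u)}{\|u\|^2}:\ u\ne0,\ u=0\text{ a.e. outside }\Omega\Big\}.
\]
Here $\|\cdot\|$ is the $L^2$ norm. For Lipschitz domains the infimum over $C_c^\infty(\Omega)$ is the same. Thus $\lambda_1$ is the lowest eigenvalue of the subordinated Brownian motion killed on leaving $\Omega$. We use the same definition for intervals in $\R$.

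\begin{theorem}\label{thmmain}
Suppose that $\Psi(t)/\sqrt t$ is nondecreasing. If $\Omega$ is admissible and $r=V/P$, then
\[
  \lambda_1\Big|_{\Psi,\Omega}<\lambda_1\Big|_{\Psi,(-r,r)} .
\]
In every dimension, the right side is the supremum of the left side over convex domains with $V/P=r$.
\end{theorem}

The hypothesis holds for $t^{\alpha/2}$ and for $(m^2+t)^{\alpha/2}-m^\alpha$ whenever $1\le\alpha\le2$, and it is preserved by sums. Hence the theorem covers the Klein--Gordon operator $\sqrt{m^2-\Delta}-m$ with any mass, and mixed operators such as $-\Delta+\sqrt{-\Delta}$. The case $\Psi(t)=t$ is \eqref{polya}.

For the fractional Laplacian we write $\lambda_1|_{\alpha,\Omega}$, and we introduce the scale invariant quantity and its slab value
\[
  \mathcal J_\alpha(\Omega)=\lambda_1\Big(\frac VP\Big)^\alpha\Big|_{\alpha,\Omega},\qquad \Lambda_\alpha=\lambda_1\Big|_{\alpha,(-1,1)} .
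\]

\begin{theorem}[Fractional Laplacian]\label{thmfrac}
There are numbers $0<\alpha_0<\alpha_1<1$, independent of $d$, with the following properties.
\begin{enumerate}
\item[(a)] If $\alpha_1\le\alpha\le2$, then $\mathcal J_\alpha(\Omega)<\Lambda_\alpha$ for every admissible $\Omega$. The supremum over convex domains equals $\Lambda_\alpha$.
\item[(b)] If $0<\alpha\le\alpha_0$, then in every dimension some convex domain has $\mathcal J_\alpha(\Omega)>\Lambda_\alpha$. In the plane the disk is such a domain, and $\mathcal J_\alpha$ attains its maximum among bounded convex domains.
\end{enumerate}
\end{theorem}

So Theorem \ref{thmmain} is false without some assumption on the order of $\Psi$. We do not settle the range $\alpha_0<\alpha<\alpha_1$, and we do not identify the maximizer in part (b).

The Cheeger constant $h(\Omega)$ is the infimum of $P/V$ over subsets of $\Omega$. For convex $\Omega$ it is attained by a convex subset \cite{AC09}. Applying the theorems to that subset and using domain monotonicity, we get:

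\begin{corollary}[Reverse Cheeger inequality]
Let $\Omega$ be convex, $h=h(\Omega)$, and let $\Psi$ be as in Theorem \ref{thmmain}. Then
\[
  \lambda_1\Big|_{\Psi,\Omega}<\lambda_1\Big|_{\Psi,(-1/h,1/h)},\qquad\text{and}\qquad
  \lambda_1\Big|_{\alpha,\Omega}<\Lambda_\alpha h^\alpha\quad\text{for }\alpha_1\le\alpha\le2 .
\]
\end{corollary}

Both bounds are sharp, since $h\le P/V$.

\subsection{Clamped plate with tension}
The lowest eigenvalue of $\Delta^2-\tau\Delta$ with clamped boundary conditions is
\[
  \Gamma_1\Big|_{\tau,\Omega}=\inf_{0\ne u\in H^2_0(\Omega)}\frac{\|\nabla^2u\|^2+\tau\|\nabla u\|^2}{\|u\|^2}.
\]
A different, local argument shows that the slab is extremal here as well.

\begin{theorem}\label{thmplate}
Let $\tau\ge0$ and let $\Omega$ be convex, with $h=h(\Omega)$ and $r=V/P$. Then
\[
  \Gamma_1\Big|_{\tau,\Omega}<\Gamma_1\Big|_{\tau,(-1/h,1/h)}\le\Gamma_1\Big|_{\tau,(-r,r)} .
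\]
The bounds are sharp in every dimension.
\end{theorem}

Section \ref{secgeneral} reduces the nonlocal problem to one dimension, and Section \ref{secinterval} contains the one-dimensional estimates. The theorems are proved in Sections \ref{secsubor} and \ref{secplate}. We compare them with earlier bounds in Section \ref{secrelated}.

\section{General approach}\label{secgeneral}

Dilating $\Omega$ replaces $\Psi(t)$ by $\Psi(ct)$, which preserves our hypotheses. Hence in the proofs of the nonlocal upper bounds we may assume that $V=P$.

\subsection{Exponential coordinates}
Parametrizing parallel surfaces by volume goes back to P\'olya \cite{Po60} and Payne--Weinberger \cite{PW61}. We do this on both sides of the boundary.

\begin{lemma}\label{lemcoord}
Let $\Omega$ be admissible, with $V=P$. There are $\beta\in(0,1/2)$, $C_0>0$ and a $1$-Lipschitz function $s:\Rd\to[0,\infty)$, tending to infinity at infinity, such that
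\begin{equation}\label{push}
  \int_\Rd g(s(x))\,dx=2C_0\int_0^\infty g(y)e^{2\beta y}\,dy\qquad\text{for all Borel }g\ge0,
\end{equation}
and
\[
  \Omega=\{s<X_0\},\qquad X_0=\frac1{2\beta}\log\frac1{1-2\beta}.
\]
\end{lemma}

\begin{proof}
Let $\rho$ be the signed distance to $\partial\Omega$, negative inside, and let $R$ be the inradius. Put $\Omega_t=\{\rho<t\}$ and $v(t)=|\Omega_t|$. Then $v$ is an increasing bijection of $[-R,\infty)$ onto $[0,\infty)$. By the coarea formula it is locally absolutely continuous, and $p=v'$ is the area of the level surface. We claim that for some $\kappa\in(0,1)$,
\begin{equation}\label{profile}
  p(t)\le(1-\kappa)V+\kappa v(t)\qquad\text{for a.e. }t>-R.
\end{equation}

Suppose first that $\Omega$ is convex. Then $\rho$ is convex, so
\[
  (1-\theta)\Omega_t+\theta\Omega_{t'}\subset\Omega_{(1-\theta)t+\theta t'}\qquad(0\le\theta\le1).
\]
Surface area is monotone on convex bodies, and its power $1/(d-1)$ is concave under Minkowski addition \cite[Chapter 7]{Sch14}. Therefore $p^{1/(d-1)}$ is concave in $t$. The derivative of $p^{d/(d-1)}$ with respect to $v$ equals $d\cdot(p^{1/(d-1)})'$, which is nonincreasing. Hence $p^{d/(d-1)}$ is a concave function of $v\in(0,\infty)$. A supporting line at $v=V$ gives
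\[
  (p/P)^{d/(d-1)}\le1+\kappa'(v/V-1).
\]
Here $\kappa'>0$ because $p$ is unbounded, and $\kappa'\le1$ because the left side stays positive as $v\to0$. Bernoulli's inequality now gives \eqref{profile} with $\kappa=\kappa'(d-1)/d$.

Next let $\Omega$ be smooth, planar and simply connected. We use two classical facts about parallel sets \cite{SzN59,Ha64}. First, $p(t)\le P+2\pi t$ for a.e.\ $t>-R$. Second, $v(t)-\pi t^2$ is concave for $t>0$. They imply
\begin{equation}\label{planar}
  p^2\le P^2+4\pi(v-V)\quad\text{a.e.}
\end{equation}
Indeed, for $t<0$ integration gives $v-V\ge Pt+\pi t^2$, so the right side is at least $(P+2\pi t)^2$. For $t>0$ we may assume $p(t)>P$. Then $t_0=(p(t)-P)/2\pi\le t$, and
\[
  v(t)-V\ge\int_0^{t_0}p(t-z)\,dz\ge\int_0^{t_0}(p(t)-2\pi z)\,dz=\frac{p(t)^2-P^2}{4\pi}.
\]
From \eqref{planar} we get $p\le P+(2\pi/P)(v-V)$. This is \eqref{profile} with $\kappa=2\pi V/P^2\le1/2$.

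In both cases set $\beta=\kappa/2$ and
\[
  s=\chi\circ\rho,\qquad \chi(t)=\frac1\kappa\log\Big(1+\frac{\kappa v(t)}{(1-\kappa)V}\Big).
\]
By \eqref{profile} we have $0\le\chi'\le1$, so $s$ is $1$-Lipschitz. Also $\chi(0)=X_0$ and
\[
  |\{s<y\}|=(1-\kappa)V\,\frac{e^{\kappa y}-1}{\kappa}.
\]
This proves \eqref{push} with $2C_0=(1-\kappa)V$.
\end{proof}

\subsection{Quadratic forms in frequency domain}
Minimizing separately at each frequency, we see that for $u\in L^2(\Rd)$
\begin{equation}\label{kfunc}
  \int_\Rd\frac{|\xi|^2}{|\xi|^2+m^2}|\widehat u|^2\,d\xi=\min_{z\in H^1(\Rd)}\Big(\|u-z\|^2+m^{-2}\|\nabla z\|^2\Big).
\end{equation}
This is the standard device for interpolating quadratic norms \cite{Do67}. It lets us estimate $Q_\Psi$ using only $L^2$ norms and gradients.

\begin{lemma}\label{lemtransplant}
Let $\Omega$, $\beta$, $X_0$ be as in Lemma \ref{lemcoord}, and let $\Psi$ be any function of the form \eqref{cbf}. Put $w(k)=k^2/(k^2+\beta^2)$. If $0\ne f\in L^2(\R)$ is real, even, and vanishes outside $(-X_0,X_0)$, then
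\[
  \lambda_1\Big|_{\Psi,\Omega}\le\frac{\int_\R\Psi(k^2+\beta^2)\,w(k)|\widehat f(k)|^2\,dk}{\int_\R w(k)|\widehat f(k)|^2\,dk}.
\]
\end{lemma}

\begin{proof}
For any real even $f\in L^2(\R)$ define
\[
  F(y)=f(y)-\beta\int_y^\infty e^{\beta(y-z)}f(z)\,dz,\qquad (Sf)(x)=e^{-\beta s(x)}F(s(x)).
\]
The map $S$ is linear. If $f$ vanishes outside $(-X_0,X_0)$, then $Sf$ vanishes outside $\Omega$.

We have $\widehat F=-ik(\beta-ik)^{-1}\widehat f$. Define the even function $G\in H^2(\R)$ by $\widehat G=\widehat f/(k^2+\beta^2)$. Then $F=-(G''+\beta G')$. Since $G'(0)=0$, the mixed term in $F^2$ integrates to zero over $(0,\infty)$. Therefore
\[
  \int_0^\infty F^2\,dy=\frac12\int_\R\big(G''^2+\beta^2G'^2\big)\,dy=\frac12\int_\R w|\widehat f|^2\,dk .
\]
By \eqref{push},
\begin{equation}\label{mass}
  \|Sf\|^2=C_0\int_\R w|\widehat f|^2\,dk .
\end{equation}

If $f\in C_c^\infty(\R)$, then $(e^{-\beta y}F)'=e^{-\beta y}f'$. Since $|\nabla s|\le1$, formula \eqref{push} gives
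\begin{equation}\label{energy}
  \|\nabla Sf\|^2\le2C_0\int_0^\infty f'^2\,dy=C_0\int_\R(k^2+\beta^2)\,w|\widehat f|^2\,dk .
\end{equation}
By density, $S$ maps even functions in $H^1(\R)$ into $H^1(\Rd)$, and \eqref{energy} holds for them.

Now apply \eqref{kfunc} with $u=Sf$ and the competitor $z=Sg$, where $\widehat g=m^2\widehat f/(k^2+\beta^2+m^2)$. Using \eqref{mass} for $f-g$ and \eqref{energy} for $g$, we obtain
\[
  \int_\Rd\frac{|\xi|^2}{|\xi|^2+m^2}|\widehat{Sf}|^2\,d\xi\le C_0\int_\R\frac{k^2+\beta^2}{k^2+\beta^2+m^2}\,w|\widehat f|^2\,dk .
\]
Integrate with respect to $\mu$. If $a>0$, we may assume $f\in H^1(\R)$, and we add $a$ times \eqref{energy}. The result is
\[
  Q_\Psi(Sf)\le C_0\int_\R\Psi(k^2+\beta^2)\,w|\widehat f|^2\,dk .
\]
Divide by \eqref{mass}.
\end{proof}

\section{Estimates on the interval}\label{secinterval}

\subsection{The ground state}
In this section $\Psi$ is any unbounded function of the form \eqref{cbf}, and $\lambda=\lambda_1|_{\Psi,(-1,1)}$. On the line, the bilinear form of $Q_\Psi$ is
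\begin{equation}\label{jump}
  Q_\Psi(u,z)=a\int u'z'\,dx+\int\!\!\iint\frac m4e^{-m|x-y|}\big(u(x)-u(y)\big)\big(z(x)-z(y)\big)\,dx\,dy\,d\mu(m).
\end{equation}
Since $\Psi(t)\to\infty$, functions supported in $[-1,1]$ with bounded norm and energy form a precompact set in $L^2$. Hence $\lambda>0$ is attained. By the Riesz and P\'olya--Szeg\H o rearrangement inequalities, we can choose a minimizer $\varphi\ge0$ that is even and nonincreasing on $(0,\infty)$. Normalize $\|\varphi\|=1$ and put
\[
  \gamma=\frac12\Big(\int\varphi\,dx\Big)^2\le1 .
\]
We need no further information about $\varphi$. For $b>0$ define
\begin{equation}\label{defs}
  W(\eta)=\frac{b^2}{\eta^2+b^2},\qquad\sigma=\frac{1-e^{-2b}}2,\qquad M=1+b+\frac{b^2}3+\frac{b^3}{30}.
\end{equation}

\begin{lemma}\label{leminterval}
For $b>0$ and $0\le c\le1$,
\[
  \frac{\int(1-cW)\Psi(\eta^2)|\widehat\varphi|^2\,d\eta}{\int(1-W)|\widehat\varphi|^2\,d\eta}\le\lambda\big[c+(1-c+c\gamma\sigma)M\big].
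\]
\end{lemma}

\begin{proof}
Let $\omega=\frac b2e^{-b|\cdot|}*\varphi$, so that $\widehat\omega=W\widehat\varphi$. Put $\nu=\int\varphi\omega\,dx=\int W|\widehat\varphi|^2\,d\eta$.

We start with the denominator. Take $q\in(0,\pi/2)$ with $q\tan q=b$. The positive kernel $\frac b2e^{-b|x-y|}$ on $(-1,1)$ has the positive eigenfunction $\cos qx$, with eigenvalue $b^2/(b^2+q^2)$. By the Schur test this is the norm of the operator. Hence $(1-\nu)^{-1}\le1+b^2/q^2$. The function
\[
  \frac1{q^2}-\frac1b=\frac1{q^2}-\frac{\cot q}q=\sum_{j\ge1}\frac2{j^2\pi^2-q^2}
\]
is convex in $q^2$. It equals $1/3$ at $q=0$ and $4/\pi^2$ at $q=\pi/2$. The chord between these points has slope $(4/\pi^2-1/3)\cdot4/\pi^2<1/30$. Since $q^2\le b$, we get $1/q^2\le1/b+1/3+b/30$. Therefore
\begin{equation}\label{denom}
  (1-\nu)^{-1}\le M .
\end{equation}

For the numerator we use the eigenvalue equation. The function $\omega\in H^2(\R)$ is positive, even and nonincreasing on $(0,\infty)$. Write
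\[
  \omega=\omega_1+\omega_2,\qquad\omega_1=(\omega-\omega(1))_+,\qquad\omega_2=\min(\omega,\omega(1)).
\]
The function $\omega_2$ equals its maximum on $[-1,1]$, and $\varphi\ge0$ vanishes elsewhere. So \eqref{jump} gives $Q_\Psi(\varphi,\omega_2)\ge0$. The function $\omega_1$ belongs to $H^1_0(-1,1)$, hence
\[
  Q_\Psi(\varphi,\omega_1)=\lambda\int\varphi\omega_1\,dx=\lambda\Big(\nu-\omega(1)\int\varphi\,dx\Big).
\]
On $(0,1)$ the function $\varphi$ decreases while $\cosh by$ increases. Chebyshev's integral inequality yields
\[
  \omega(1)=\frac b2e^{-b}\int_{-1}^1\varphi(y)\cosh by\,dy\le\frac{e^{-b}\sinh b}2\int\varphi\,dy=\frac\sigma2\int\varphi\,dy .
\]
Altogether
\[
  \int W\Psi(\eta^2)|\widehat\varphi|^2\,d\eta=Q_\Psi(\varphi,\omega)\ge\lambda(\nu-\gamma\sigma).
\]
The quotient in the lemma is therefore at most
\[
  \lambda\,\frac{1-c\nu+c\gamma\sigma}{1-\nu}=\lambda\Big[c+\frac{1-c+c\gamma\sigma}{1-\nu}\Big],
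\]
and \eqref{denom} finishes the proof.
\end{proof}

\subsection{Choice of the dilation}
We will stretch $\varphi$ by a factor $X\le X_0$. We take $X=X_0$ unless $\beta$ is very close to $1/2$.

\begin{lemma}\label{lemscalar}
Let $\beta\in(0,1/2)$ and let $X_0$ be as in Lemma \ref{lemcoord}. Put
\[
  b=\min(\beta X_0,2),\qquad X=b/\beta,
\]
and define $\sigma$ and $M$ by \eqref{defs}. Then
\begin{equation}\label{Xbounds}
  1<X\le b/\sigma\le\min(M,e^b),\qquad M\le23/5 .
\end{equation}
Moreover, both for $c=1/2$ and for $c=\min(1/2,1-1/X)$,
\begin{equation}\label{scalar}
  c+(1-c+c\sigma)M<X .
\end{equation}
\end{lemma}

\begin{proof}
We have $b/\sigma=be^b/\sinh b=1+b+\eps$, where
\[
  \eps=b\coth b-1=\sum_{j\ge1}\frac{2b^2}{j^2\pi^2+b^2},\qquad\text{so that}\qquad\frac{b^2}3-\frac{b^4}{45}\le\eps\le\frac{b^2}3 .
\]
Also $b\le\beta X_0$ means that $\sigma\le\beta$. This proves \eqref{Xbounds}, except for $X>1$, which will be clear in both cases below.

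Suppose $\beta X_0>2$. Then $X=2/\beta>4$, $c=1/2$ and $M=23/5$. Since $\sigma<1/2$, the left side of \eqref{scalar} is less than $\frac12+\frac34\cdot\frac{23}5=\frac{79}{20}<4$.

Suppose $b=\beta X_0\le2$. Then $\sigma=\beta$, so $X=1+b+\eps$ and $\sigma X=b$. Furthermore $M\le X+\delta$, where $\delta=b^3/30+b^4/45$. Hence
\[
  c+(1-c+c\sigma)M\le X-c\eps+(1-c+c\sigma)\delta .
\]
For $c=1/2$ it is enough to check that $\frac32\delta<\eps$. Since $b\le2$,
\[
  \tfrac32\delta\le\tfrac7{30}b^2<\tfrac{11}{45}b^2\le\eps .
\]
There remains the case $c=1-1/X$ with $X<2$. Then $b<1$ and $c>b/2$, so
\[
  \delta\le\tfrac1{18}b^3<\tfrac7{45}b^3<c\eps .\qedhere
\]
\end{proof}

\section{Bochner's subordinators}\label{secsubor}

Let $\Omega$ be admissible with $V=P$. Take $\beta$ from Lemma \ref{lemcoord}, and $b$, $X$ from Lemma \ref{lemscalar}. Apply Lemma \ref{lemtransplant} to $f(y)=\varphi(y/X)$ and substitute $\eta=Xk$. Then $w=1-W$, and
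\begin{equation}\label{start}
  \lambda_1\Big|_{\Psi,\Omega}\le\frac{\displaystyle\int(1-W)\,\Psi\Big(\frac{\eta^2}{X^2(1-W)}\Big)|\widehat\varphi|^2\,d\eta}{\displaystyle\int(1-W)|\widehat\varphi|^2\,d\eta}.
\end{equation}

\subsection{Operators of order at least one}
\begin{proof}[Proof of Theorem \ref{thmmain}]
For $\theta\ge1$ concavity gives $\Psi(\theta t)\le\theta\Psi(t)$. For $\theta\le1$ the hypothesis gives $\Psi(\theta t)\le\sqrt\theta\,\Psi(t)$. With $c=\min(1/2,1-1/X)$ it follows that
\[
  (1-W)\,\Psi\Big(\frac{\eta^2}{X^2(1-W)}\Big)\le\frac1X\max\Big(\frac1X,\sqrt{1-W}\Big)\Psi(\eta^2)\le\frac{1-cW}X\,\Psi(\eta^2).
\]
Insert this in \eqref{start}. Lemma \ref{leminterval}, the bound $\gamma\le1$ and \eqref{scalar} give
\[
  \lambda_1\Big|_{\Psi,\Omega}\le\frac\lambda X\big[c+(1-c+c\sigma)M\big]<\lambda .
\]

To see sharpness, fix $r>0$. Consider boxes $B=(-r',r')\times(-\ell,\ell)^{d-1}$ with $1/r'+(d-1)/\ell=1/r$. They have $V/P=r$, and $r'\downarrow r$ as $\ell\to\infty$. Since $\Psi(|\xi|^2)\ge\Psi(\xi_1^2)$, we may use the one-dimensional eigenvalue on each line parallel to the first axis. Together with concavity of $\Psi$, this gives
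\[
  \lambda_1\Big|_{\Psi,B}\ge\lambda_1\Big|_{\Psi,(-r',r')}\ge\Big(\frac r{r'}\Big)^2\lambda_1\Big|_{\Psi,(-r,r)} .\qedhere
\]
\end{proof}

\subsection{Fractional Laplacian of order below one}
We need two known formulas, see Dyda \cite{Dy12}. In the unit ball of $\R^n$, $n\ge1$,
\begin{align}
  (-\Delta)^{\alpha/2}(1-|x|^2)_+^{\alpha/2}&=C_{n,\alpha}:=\frac{2^\alpha\,\Gamma(1+\frac\alpha2)\,\Gamma(\frac{n+\alpha}2)}{\Gamma(\frac n2)},\label{dyda1}\\
  (-\Delta)^{\alpha/2}(1-|x|^2)_+^{1+\alpha/2}&=C_{n,\alpha}\Big(1+\frac\alpha2\Big)\Big(1-\Big(1+\frac\alpha n\Big)|x|^2\Big).\label{dyda2}
\end{align}

\begin{proof}[Proof of Theorem \ref{thmfrac}(a)]
The sharpness argument above works for every $\alpha$, and Theorem \ref{thmmain} covers $\alpha\ge1$. So let $\alpha<1$. The weight in the numerator of \eqref{start} is now
\[
  X^{-\alpha}(1-W)^{1-\alpha/2}|\eta|^\alpha\le X^{-\alpha}(1-W/2)|\eta|^\alpha .
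\]
Use Lemma \ref{leminterval} and \eqref{scalar} with $c=1/2$, and then $\sigma M\ge b$ from \eqref{Xbounds}. We get
\[
  \lambda_1\Big|_{\alpha,\Omega}<\Lambda_\alpha X^{-\alpha}\Big(X-\frac{1-\gamma}2\,b\Big).
\]
Again by \eqref{Xbounds},
\[
  X^\alpha\ge X-(1-\alpha)X\log X\ge X-5(1-\alpha)b .
\]
The claim therefore holds whenever
\begin{equation}\label{cond}
  10(1-\alpha)\le1-\gamma .
\end{equation}
This condition involves neither $\Omega$ nor $d$.

To bound $\gamma$, take $u=(1-x^2)_+^{\alpha/2}$ on the line, and write $Q$ for the form of the fractional Laplacian. By \eqref{dyda1} we have $Q(u,z)=C_{1,\alpha}\int z$ for $z=\varphi$ and for $z=u$. The Cauchy--Schwarz inequality and $\Lambda_\alpha\le Q(u)/\|u\|^2$ give
\[
  C_{1,\alpha}^2\Big(\int\varphi\Big)^2\le Q(u)\,\Lambda_\alpha\le C_{1,\alpha}^2\frac{(\int u)^2}{\|u\|^2}.
\]
Hence $\gamma\le(\int u)^2/(2\|u\|^2)$. This bound tends to $3\pi^2/32<1$ as $\alpha\to1$. So \eqref{cond} holds for all $\alpha$ close enough to $1$.
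\end{proof}

\begin{proof}[Proof of Theorem \ref{thmfrac}(b)]
Let $\gamma_E$ be Euler's constant. For $\alpha<1$ the indicator of $(-1,1)$ has finite energy. Using it as a trial function,
\[
  \Lambda_\alpha\le\frac2\pi\int_0^\infty\eta^{\alpha-2}\sin^2\eta\,d\eta=\frac{2^{1-\alpha}\,\Gamma(\alpha)\sin(\pi\alpha/2)}{\pi(1-\alpha)}\le\frac{2^{-\alpha}\,\Gamma(1+\alpha)}{1-\alpha}.
\]
Thus, as $\alpha\to0$,
\begin{equation}\label{stripupper}
  \log(2^\alpha\Lambda_\alpha)\le(1-\gamma_E)\alpha+O(\alpha^2).
\end{equation}

On the unit disk $D$ put $t=1-|x|^2$ and $u=t_+^{\alpha/2}(1+2t)$. Formulas \eqref{dyda1} and \eqref{dyda2} give
\[
  \frac{(-\Delta)^{\alpha/2}u}{u}=C_{2,\alpha}\,t^{-\alpha/2}\Big(1+\alpha\,\frac{2t-1}{2t+1}-\frac{\alpha^2}2\,\frac{1-t}{2t+1}\Big)\qquad\text{in }D.
\]
The logarithm of the right side equals
\[
  \alpha\Big(\log2-\gamma_E+\frac{2t-1}{2t+1}-\frac12\log t\Big)+O(\alpha^2),
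\]
uniformly in $t\in(0,1]$. The bracket is nonincreasing in $t$, because $(2t+1)^2\ge8t$. So it is smallest at $t=1$. Integrating $(-\Delta)^{\alpha/2}u$ against a nonnegative first eigenfunction of $D$, we conclude that
\begin{equation}\label{disklower}
  \log\lambda_1\Big|_{\alpha,D}\ge\Big(\log2+\frac13-\gamma_E\Big)\alpha+O(\alpha^2).
\end{equation}
The disk has $V/P=1/2$, and $\log2>2/3$. Hence \eqref{stripupper} and \eqref{disklower} show that $\mathcal J_\alpha(D)>\Lambda_\alpha$ for all small $\alpha$. Choose $\alpha_0$ accordingly.

For $d\ge3$ take the cylinders $D\times(-\ell,\ell)^{d-2}$. Their eigenvalues are at least $\lambda_1|_{\alpha,D}$, and $V/P\to1/2$ as $\ell\to\infty$. So long cylinders satisfy $\mathcal J_\alpha>\Lambda_\alpha$.

Finally, let $\alpha\le\alpha_0$ and take a maximizing sequence of planar convex domains $\Omega_j$, each with incircle $D$. Then $V/P\le1$, since inner parallel curves are shorter than the boundary. Suppose the diameters tend to infinity along a subsequence. Given $r'<1$ and $\ell>0$, the convex hull of $D$ and a sufficiently distant point contains a rectangle with half-sides $r'$ and $\ell$. Product trial functions and the inequality $|\xi|^\alpha\le|\xi_1|^\alpha+|\xi_2|^\alpha$ bound the eigenvalue of this rectangle by $\Lambda_\alpha(r'^{-\alpha}+\ell^{-\alpha})$. So $\limsup\mathcal J_\alpha(\Omega_j)\le\Lambda_\alpha<\mathcal J_\alpha(D)$ along the subsequence, which is impossible.

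The sequence is therefore bounded. By Blaschke's selection theorem a subsequence converges to a convex domain $\Omega\supset D$. Along it, $(1-o(1))\Omega\subset\Omega_j\subset(1+o(1))\Omega$. Monotonicity and scaling show that $\lambda_1$, $V$ and $P$ converge, so $\Omega$ is a maximizer.
\end{proof}

\section{Bi-Laplacian}\label{secplate}

A function of the distance to the boundary is usually not in $H^2$. We avoid this difficulty by passing to the Cheeger set, whose curvature is bounded.

\begin{proof}[Proof of Theorem \ref{thmplate}]
The second inequality follows from $h\le P/V$. Sharpness follows from the boxes used for Theorem \ref{thmmain}, since $|\xi|^4+\tau|\xi|^2\ge\xi_1^4+\tau\xi_1^2$. To prove the first inequality, rescale $\Omega$ and $\tau$ so that $h=1$.

\emph{The interval.} Write an eigenvalue on $(-1,1)$ as $k^2l^2$, with $k,l>0$ and $l^2=k^2+\tau$. Odd eigenfunctions require $l\sin k\cosh l=k\cos k\sinh l$, which has no solution with $k\le\pi$. Even eigenfunctions require $k\sin k\cosh l+l\cos k\sinh l=0$, whose first solution lies in $(\pi/2,\pi)$. Hence the ground state is
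\[
  \phi(x)=\cos kx+|\cos k|\,\frac{\cosh lx}{\cosh l}.
\]
Its derivative $\psi=\phi'$ is convex on $[0,1]$ and vanishes at both ends. So $\phi$ decreases from $\phi(0)$ to $0$ on this interval.

\emph{The trial function.} Let $K\subset\Omega$ be the Cheeger set, so that $P(K)=|K|$. By \cite{AC09}, $K$ is convex and of class $C^{1,1}$. By \cite{ACC05}, its principal curvatures satisfy
\[
  \kappa_1+\dots+\kappa_{d-1}\le P(K)/|K|=1\qquad\text{a.e. on }\partial K.
\]
In particular $0\le\kappa_i\le1$. Blaschke's rolling theorem \cite{BS89} shows that $\overline K$ is the Minkowski sum of a compact convex set $K_0$ and the closed unit ball. Define
\[
  u=\phi(\dist(\cdot,K_0))\quad\text{in }K.
\]
Since $\psi(0)=0$ and $\phi(1)=\psi(1)=0$, this function is $C^{1,1}$ and belongs to $H^2_0(K)$.

Let $n$ be the outer normal. Each point of $K\setminus K_0$ has a unique representation $y-(1-x)n(y)$ with $y\in\partial K$ and $0<x<1$, and $x$ is its distance to $K_0$. The Jacobian of these coordinates and the curvatures of the level surfaces are
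\[
  J=\prod_i\big(1-(1-x)\kappa_i\big)\le1,\qquad k_i=\frac{\kappa_i}{1-(1-x)\kappa_i}\le\frac1x .
\]
Almost everywhere in $K\setminus K_0$ we have $|\nabla u|^2=\psi^2$ and $|\nabla^2u|^2=\psi'^2+\psi^2\sum k_i^2$. Both quantities vanish a.e.\ on $K_0$.

\emph{The energy.} Differentiating in $x$ gives $J'=J\sum k_i$, so $J\sum k_i^2\le J'/x$. Since $(\psi'-\psi/x)^2=\psi'^2-(\psi^2/x)'$, integration by parts yields
\[
  \int_0^1\Big(J\psi'^2+J'\frac{\psi^2}x\Big)dx=\int_0^1\psi'^2\,dx-\int_0^1(1-J)\Big(\psi'-\frac\psi x\Big)^2dx\le\int_0^1\psi'^2\,dx .
\]
Integrating over $\partial K$, we obtain
\[
  \|\nabla^2u\|^2+\tau\|\nabla u\|^2\le P(K)\int_0^1\big(\phi''^2+\tau\phi'^2\big)\,dx .
\]

\emph{The norm.} Using $|K|=P(K)$,
\begin{align*}
  \|u\|^2&=|K|\,\phi(0)^2-\int_{\partial K}\int_0^1\big(\phi(0)^2-\phi^2\big)J\,dx\,dS\\
  &=P(K)\int_0^1\phi^2\,dx+\int_{\partial K}\int_0^1\big(\phi(0)^2-\phi^2\big)(1-J)\,dx\,dS .
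\end{align*}
The last term is positive, because the curvatures of a closed $C^{1,1}$ surface cannot vanish almost everywhere. Hence the Rayleigh quotient of $u$ is strictly smaller than that of $\phi$.
\end{proof}

\section{Related results}\label{secrelated}

Chen and Song \cite{CS05} proved that $\lambda_1|_{\Psi,\Omega}$ is at most $\Psi$ of the lowest Dirichlet eigenvalue of the Laplacian. Together with \eqref{polya}, this gives the bound $\Psi(\pi^2/4r^2)$, which is the best earlier estimate of this type that we know. For $\sqrt{-\Delta}$ its constant is $\pi/2\approx1.571$. The sharp constant in Theorem \ref{thmmain} is $\Lambda_1\approx1.1578$, a number computed in \cite{KKMS10}. For convex plates without tension, Payne \cite{Pay60} bounded $\Gamma_1$ by $16/3$ times the square of the membrane eigenvalue. With \eqref{polya} this gives $\Gamma_1(V/P)^4<32.47$, while the sharp constant in Theorem \ref{thmplate} is approximately $31.29$.

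The minimization problem follows from known results, and it shows no change of behavior with $\alpha$. A convex domain with inradius $R$ satisfies $\lambda_1|_{\alpha,\Omega}\ge\Lambda_\alpha R^{-\alpha}$, by \cite{BLM01,MH02}. It also satisfies $R\le dV/P$. Both inequalities become equalities in the limit for flat simplices with a regular base and the apex above its center. Therefore, for $\alpha_1\le\alpha\le2$, convex domains obey the sharp two-sided bound
\[
  d^{-\alpha}\Lambda_\alpha\le\lambda_1\Big(\frac VP\Big)^\alpha<\Lambda_\alpha .
\]

We made no attempt to optimize $\alpha_0$ and $\alpha_1$. The numerical values in \cite{Dy12} suggest that the disk and the strip exchange places at an order between $0.2$ and $0.5$. It remains open whether one of these two shapes is the planar maximizer for every $\alpha$. The maximization of sums of $n\ge2$ eigenvalues, which is also part of the question in \cite{Si14}, is not treated here.

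\end{document}
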